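\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand\Z{{\mathbb Z}}
\newcommand\GG{{\mathfrak G}}
\newcommand\bA{{\mathbf A}}
\newcommand\bX{{\mathbf X}}
\newcommand\bY{{\mathbf Y}}
\newcommand\cO{{\mathcal O}}
\newcommand\be{\beta}
\newcommand\la{\lambda}
\newcommand\om{\varpi}
\newcommand\ep{\varepsilon}
\newcommand\ov{\overline}
\newcommand\ssm{\smallsetminus}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Tableau formulas for classical Grothendieck polynomials]
{Tableau formulas for all Grothendieck polynomials of classical type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
To each element $w$ of a classical Weyl group we attach a family of
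set-valued fillings of its inversion diagram. They are defined by column
strictness, flag conditions, and a counting inequality for each entry, and
their generating function is the double Grothendieck polynomial of $w$. This
removes the hypothesis that $w$ is skew from the tableau formulas of Tamvakis,
in all four Lie types. We also prove a factorial version, and a positive
formula which respects the parabolic symmetries of $w$. The latter extends the
Giambelli formula for classical $G/P$ spaces to $K$-theory. Its proof yields a
positive Pieri rule for the $K$-theory of symplectic Grassmannians.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Schubert classes in the equivariant $K$-theory of a classical flag manifold
are represented by the double Grothendieck polynomials $\GG_w$ of \cite{LS}
(type A) and \cite{KN} (types B, C, and D). Tamvakis \cite{T3} wrote $\GG_w$
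as a sum over set-valued tableaux when $w$ is {\em skew}, that is, a left
factor of a Grassmannian element. In the symmetric group this allows only the
$321$-avoiding permutations, and in types B and C it already excludes the
longest element in rank two. We remove the hypothesis: Theorem \ref{main} is a
tableau formula for $\GG_w$ which holds for every $w$ in each of the four
types.

Our tableaux fill the inversion diagram of $w$, which has $\ell(w)$ cells.
Whether a filling is a tableau is decided by counting in its rows and columns.
The rule makes no reference to products in the Weyl group, so it is also new
for skew elements: in types B, C, and D, the tableaux of \cite{T3} are chains
of partitions whose compatibility is defined through reduced factorizations.
Theorem \ref{factorial} gives a second formula for every $w$, with factorial
weights of the kind found by Ikeda and Naruse \cite{IN} for maximal
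Grassmannian elements and by Matsumura \cite{M} for $321$-avoiding
permutations.

The idea of recording words by labelling inversions is well established. In
type A it gives the balanced labellings of Fomin, Greene, Reiner, and
Shimozono \cite{FGRS} and the inversions tableaux of \cite{AF}. Our way of
recovering a letter by counting is modelled on \cite{FGRS}. Yoo and Yun
\cite{YY} defined set-valued balanced labellings, which compute all single
Grothendieck polynomials of type A, and Fan and Guo \cite{FG} gave tableau
formulas for $1432$-avoiding permutations. Labellings which encode reduced
words in other Weyl groups appear in \cite{Kr, GGG}. For general symplectic and
orthogonal Grothendieck polynomials, the formulas known to us are the sums over
compatible sequences and excited Young diagrams in \cite{KN}, whose terms are
selected by computing Hecke products, and the recursion of Marberg \cite{Ma}.

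A sum of monomials does not display the symmetries of $\GG_w$. Tamvakis
\cite{T1} found {\em intrinsic} formulas, which do, for the equivariant
cohomology of every classical $G/P$. In \cite[Sec.\ 0]{T3} he lists their
extension to $K$-theory as an open problem, solved in type A by \cite{BKTY} and
for Grassmannians in the work of Hudson, Ikeda, Matsumura, and Naruse (see
\cite{HIMN}). Theorem \ref{intrinsic} provides this extension for all $w$ in
types B, C, and D. It writes $\GG_w$ as a finite positive sum of products of
Grassmannian Grothendieck polynomials, each invariant under the relevant
parabolic subgroup. The proof follows the plan of \cite{T1}, with Marberg's
$K$-theoretic transition equation in place of Billey's \cite{Bi}. We also
obtain a positive Pieri rule for the $K$-theory of every symplectic
Grassmannian (Corollary \ref{pieri}). Buch and Ravikumar \cite{BR} proved such
a rule in the Lagrangian case, while the general rule of \cite{R} involves
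cancellation.

As in \cite{T1}, the coefficients in the intrinsic formula count paths in a
transition graph. We do not give a tableau rule for these coefficients; one is
conjectured in \cite{AHHP} for the Lagrangian case. Nor do we treat the raising
operator formulas of \cite{T2}, whose extension is also requested in \cite{T3}.

Section \ref{prelims} fixes the notation. The two tableau formulas are proved
in Sections \ref{tabsec} and \ref{facsec}, and the intrinsic formula in Section
\ref{intsec}.

\section{Preliminaries}
\label{prelims}

\subsection{Weyl groups and diagrams}

Fix $n\geq 2$ and one of the types B, C, D. In types B and C, let $W=W_n$ be
the group of permutations $w$ of $N:=\{\pm1,\ldots,\pm n\}$ with
$w(-i)=-w(i)$. In type D, let $W=W_n$ be the subgroup for which an even number
of $w(1),\ldots,w(n)$ are negative. The simple reflections are
$s_a=(a,a+1)(-a,-a-1)$ for $1\leq a<n$, together with $s_0=(-1,1)$ in types B
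and C, or $s_\Box=(-1,2)(-2,1)$ in type D. We call their indices {\em letters}.
The positive letters generate $S_n$, so type A is included as a special case.
We set $W_\infty:=\bigcup_nW_n$ and write $\ov{i}$ for $-i$ in one line
notation.

A {\em descent} of $w$ is a letter $a$ with $\ell(ws_a)<\ell(w)$. The {\em
Hecke product} $\circ$ is the associative product on $W$ for which $s\circ v$
is the longer of $v$ and $sv$, whenever $s$ is simple.

A {\em box} is a pair $(i,j)$ of elements of $N$ with $i<j$, where in type D we
exclude $i=-j$. It lies in row $i$ and column $j$, and its {\em mirror} is
$(-j,-i)$. A box and its mirror, which may coincide, form a {\em cell}. The
cells correspond to the positive roots. The {\em diagram} of $w$ is
\[
D(w):=\{\text{boxes } (i,j)\ :\ w(i)>w(j)\}.
\]
It is a union of $\ell(w)$ cells and determines $w$. We have $D(v)\subset D(w)$
if and only if $\ell(wv^{-1})+\ell(v)=\ell(w)$; see \cite[Prop.\ 3.1.3]{BB}.

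For a simple reflection $s$, the boxes $(i,j)$ such that $s$ interchanges
$v(i)$ and $v(j)$ form one cell $c(v,s)$. The diagrams of $v$ and $sv$ differ
exactly by this cell. Hence
\begin{equation}
\label{grow}
D(s\circ v)=D(v)\cup c(v,s).
\end{equation}

For $i\in N$, let $\rho(i):=i-\frac12\sgn(i)$ in types B and C, and
$\rho(i):=i-\sgn(i)$ in type D. For any finite set $E$ of pairs, let
$\chi_i(E)$ be the number of pairs of $E$ in row $i$ minus the number in column
$i$.

\begin{prop}
\label{height}
For $v\in W$ and $i\in N$, we have $\rho(v(i))=\rho(i)+\chi_i(D(v))$.
\end{prop}
\begin{proof}
In types B and C, the map $\rho$ lists $N$ as consecutive half integers.
Therefore
\[
\rho(v(i))-\rho(i)=\#\{j: v(j)<v(i)\}-\#\{j:j<i\}=\chi_i(D(v)).
\]
Passing to type D adds $\frac12(\sgn(i)-\sgn(v(i)))$ to the left hand side.
Deleting the boxes $(-j,j)$ adds the same amount to the right hand side.
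\end{proof}

\subsection{Grothendieck polynomials}

The idCoxeter algebra of $W$ has a $\Z[\be]$-basis $\{\pi_w\}$ with
$\pi_u\pi_v=\be^{\ell(u)+\ell(v)-\ell(u\circ v)}\pi_{u\circ v}$. Write
$\langle\alpha,w\rangle$ for the coefficient of $\pi_w$ in $\alpha$, and put
$h_a(t):=1+t\pi_{s_a}$. A product of such factors is expanded by
\begin{equation}
\label{expand}
\langle h_{a_l}(t_l)\cdots h_{a_1}(t_1),w\rangle
=\sum_I\be^{|I|-\ell(w)}\prod_{i\in I}t_i,
\end{equation}
where $I$ ranges over the subwords of $a_l\cdots a_1$ with Hecke product $w$.
Since $a$ is always a descent of $u\circ s_a$, we also have
\begin{equation}
\label{absorb}
\langle\alpha\, h_a(t),w\rangle=\langle\alpha,w\rangle
\quad\text{if $a$ is not a descent of $w$.}
\end{equation}

Define
\begin{gather*}
A_r(t):=h_{n-1}(t)\cdots h_r(t),\qquad A'_r(t):=h_r(t)\cdots h_{n-1}(t),\\
\bX:=A_1(x_1)\cdots A_{n-1}(x_{n-1}),\qquad
\bY:=A'_{n-1}(y_{n-1})\cdots A'_1(y_1).
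\end{gather*}
Let $\kappa:=1$ in types B and C, and $\kappa:=2$ in type D. Set
$K(t):=A_\kappa(t)M(t)A'_\kappa(t)$, where $M(t)$ equals $h_0(t)$, $h_0(t)^2$,
or $h_1(t)h_\Box(t)$ in type B, C, or D, respectively. The elements $K(z_m)$
commute \cite[Lemma 3]{KN}, and we write their product as
$K(Z)=\cdots K(z_2)K(z_1)$. The {\em double Grothendieck polynomial} of
\cite{KN} is
\[
\GG_w(Z;X,Y):=\langle \bY K(Z)\bX,w\rangle.
\]
It does not depend on $n$. Setting $X=Y=0$ gives the $K$-theoretic Stanley
function of $w$. If $w\in S_n$, then setting $Z=0$ gives the type A double
Grothendieck polynomial \cite{FK}. We abbreviate $\GG_w(Z;X,0)$ to
$\GG_w(Z;X)$.

\section{Tableau formula for double Grothendieck polynomials}
\label{tabsec}

We first study a single run of letters. Let $P$ be a finite set of integers,
and let $\eta$ be a bijection from $P$ to a set $\{c,c+1,\ldots,c+d\}$. We call
$\eta(i)$ the {\em height} of $i$. A {\em step at level $l$} takes the two
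elements $i<j$ whose heights are $l$ and $l+1$, in either order, and {\em
records} the pair $(i,j)$. It then puts $j$ at height $l$ and $i$ at height
$l+1$. For $L\subset\{c,\ldots,c+d-1\}$, the {\em sweep} $L$ performs the steps
at the levels in $L$, from the lowest to the highest. Let $S(L)$ be the set of
recorded pairs.

For an arbitrary set $S$ of pairs $i<j$ in $P$, put
\[
S_0:=\{(i,j)\in S\ :\ \eta(i)<\eta(j)\}\quad\text{and}\quad
\eta_S(i):=\eta(i)+\chi_i(S_0).
\]

\begin{prop}
\label{sweep}
The map $L\mapsto S(L)$ is a bijection onto the sets $S$ which have at most one
pair in each column and satisfy
\begin{equation}
\label{ineq}
\eta(i)\leq\eta_S(j)+1\leq\eta_S(i)\quad\text{for all }(i,j)\in S.
\end{equation}
If $S=S(L)$, then $|S|=|L|$, the function $\eta_S$ gives the heights after the
sweep, and each $(i,j)\in S$ is recorded at level $\eta_S(j)$.
\end{prop}
\begin{proof}
Let $S=S(L)$, and suppose that $(i,j)$ is recorded at level $l$. No later step
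touches $j$. Hence each column occurs at most once, and no pair is recorded
twice. Two elements can change their relative order only when they are recorded
together, so the sweep interchanges exactly the pairs in $S_0$. The final
heights are therefore given by $\eta_S$, and $\eta_S(j)=l$. In particular $S$
determines $L$. The earlier steps only permute the heights $\leq l$, so
$\eta(i)\leq l+1$. The later steps only permute the heights $\geq l+1$, so
$\eta_S(i)\geq l+1$. This proves (\ref{ineq}).

Conversely, let $S$ satisfy the two conditions. Consider a nonempty row $i$ of
$S_0$, and list its columns $j_1,\ldots,j_g$ so that
$\eta(i)<\eta(j_1)<\cdots<\eta(j_g)$. Column $j_g$ contains only one pair, so
\[
\eta_S(i)\leq\eta(i)+g\leq\eta(j_g)\leq\eta_S(j_g)+1\leq\eta_S(i).
\]
Equality must hold throughout. Thus $i$ is not a column of $S_0$, and
$\eta(j_f)=\eta(i)+f$ for each $f$. It follows that the intervals
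$[\eta(i),\eta(i)+g]$ belonging to different rows are disjoint. Let $L_0$ be
the union of the intervals $[\eta(i),\eta(i)+g-1]$. The sweep $L_0$ carries
each $i$ past its $j_1,\ldots,j_g$. Hence $S(L_0)=S_0$, and the final heights
of this sweep are given by $\eta_S$.

Now take $(i,j)\in S\ssm S_0$ and put $l:=\eta_S(j)$. The elements which end at
a height in $L_0$ are the columns of $S_0$. Since $j$ is not one of them,
$l\notin L_0$. The sweep $L_0$ therefore moves nothing across the gap between
the heights $l$ and $l+1$. So $\eta_S(i)\geq l+1$ implies $\eta(i)\geq l+1$,
and (\ref{ineq}) gives $\eta(i)=l+1$. Consequently, once the steps of $L_0$
below level $l$ have been performed, $j$ is at height $l$ and $i$ is at height
$l+1$. An extra step at level $l$ records $(i,j)$ and moves nothing. Different
pairs in $S\ssm S_0$ give different levels $l$, and adjoining all of these to
$L_0$ produces a set $L$ with $S(L)=S$.
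\end{proof}

Let $\mathbf Q$ be the ordered alphabet
\[
(n-1)'<\cdots<1'<\ov1<1^+<1^-<1<\ov2<2^+<2^-<2<\cdots<1''<\cdots<(n-1)''.
\]
A {\em filling} $T$ of $D(w)$ assigns to each box a finite, possibly empty,
subset of $\mathbf Q$, whose elements are its {\em entries}. For
$e\in\mathbf Q$, let $D_{\leq e}$ (resp.\ $D_{<e}$) be the union of the cells
which contain an entry $\leq e$ (resp.\ $<e$). Put
\[
\rho_{\leq e}(i):=\rho(i)+\chi_i(D_{\leq e})\quad\text{and}\quad
\rho_{<e}(i):=\rho(i)+\chi_i(D_{<e}).
\]

\begin{defn}
\label{tabdef}
A {\em set-valued $w$-tableau} is a filling $T$ of $D(w)$ such that:
\begin{enumerate}
\item[(T1)] Every cell contains at least one entry.
\item[(T2)] No symbol occurs twice in the same column.
\item[(T3)] Every entry $e$ of a box $(i,j)$ satisfies
\[
\rho_{<e}(i)\leq\rho_{\leq e}(j)+1\leq\rho_{\leq e}(i).
\]
\item[(T4)] Every entry $e$ of a box $(i,j)$ satisfies the flag condition below.
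\begin{itemize}
\item If $e=r'$, then $i\geq r$. If $e=r''$, then $w(i)\leq -r$.
\item If $e=m$, then $\rho_{<e}(i)$ and $\rho_{<e}(j)$ are both positive. If
$e=\ov m$, then they are both negative.
\item If $e=m^{\pm}$, then $\{\rho_{<e}(i),\rho_{<e}(j)\}$ equals
$\{-\frac12,\frac12\}$ in types B and C, and $\{0,1\}$ in type D. In types B
and D, the superscript must also be the sign of $ij$.
\end{itemize}
\end{enumerate}
Let $|T|$ be the total number of entries. Let $(xyz)^T$ be the monomial with a
factor $x_r$ for each entry $r'$, a factor $y_r$ for each entry $r''$, and a
factor $z_m$ for each entry $\ov m$, $m^+$, $m^-$, or $m$.
\end{defn}

\begin{thm}
\label{main}
For every $w\in W$, in each of the types B, C, and D, we have
\[
\GG_w(Z;X,Y)=\sum_T\be^{|T|-\ell(w)}(xyz)^T
\]
summed over all set-valued $w$-tableaux $T$. For every $w\in S_n$, the type A
double Grothendieck polynomial is the sum over those $T$ whose entries are all
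primed or double primed.
\end{thm}
\begin{proof}
The second claim follows from the first by setting $Z=0$. For the first, we may
assume that only finitely many $z_m$ are nonzero. Read from right to left, the
product $\bY K(Z)\bX$ consists of one factor $F_e$ for each symbol $e$, in
increasing order. To each factor we attach a set $\Sigma_e\subset N$, as
follows.
\[
\begin{array}{c|c|c}
e & F_e & \Sigma_e\\ \hline
r' & A_r(x_r) & \{r,\ldots,n\}\\
\ov m & A'_\kappa(z_m) & \{-n,\ldots,-\kappa\}\\
m^{\pm} & h_0(z_m),\ \, h_1(z_m),\ \text{or}\ \, h_\Box(z_m) &
\{-1,1\},\ \, \{1,2\},\ \text{or}\ \, \{-1,2\}\\
m & A_\kappa(z_m) & \{\kappa,\ldots,n\}\\
r'' & A'_r(y_r) & \{-n,\ldots,-r\}
\end{array}
\]
A {\em selection} is a choice of a subword from each factor. Let $v_{<e}$ and
$v_{\leq e}$ be the Hecke products of the letters chosen for the symbols $<e$
and $\leq e$, respectively.

The middle row of the table needs explanation. In type C, both $m^+$ and $m^-$
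receive the factor $h_0(z_m)$. In type B only $m^-$ does, and (T4) will forbid
the symbol $m^+$. In type D, the factors $h_1(z_m)$ and $h_\Box(z_m)$ commute,
and we order them according to $v=v_{<m^+}$. The cells $c(v,s_1)$ and
$c(v,s_\Box)$ contain the boxes with coordinates $\{v^{-1}(1),v^{-1}(2)\}$ and
$\{-v^{-1}(1),v^{-1}(2)\}$. So the product of the coordinates is positive on
one cell and negative on the other. Assign the corresponding letters to $m^+$
and $m^-$, respectively. Applying the first letter does not change the cell of
the second, because $c(s_1v,s_\Box)=c(v,s_\Box)$ and $c(s_\Box v,s_1)=c(v,s_1)$.

By (\ref{expand}), it suffices to find a bijection between the selections with
Hecke product $w$ and the $w$-tableaux, under which the number of letters
chosen from $F_e$ is the number of entries $e$.

Fix $e$ and $v=v_{<e}$. Put $P:=v^{-1}(\Sigma_e)$, and let $\eta$ be the
restriction of $i\mapsto\rho(v(i))$ to $P$. In every case $\rho$ is strictly
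increasing on $\Sigma_e$, with consecutive values. The letters of $F_e$, read
from the right, interchange the adjacent elements of $\Sigma_e$ from the lowest
pair to the highest. By (\ref{grow}), Hecke multiplication by such a letter
performs a step on $P$, and adds the cell of the recorded pair to the diagram
if it is not already there. Thus the subwords of $F_e$ are the sweeps $L$ of
$(P,\eta)$, and $D(v_{\leq e})$ is the union of $D(v)$ and the cells which meet
$S(L)$.

Suppose next that $T$ is any filling with $D_{<e}=D(v)$, and let $S$ be the set
of boxes with entry $e$. Proposition \ref{height} gives
$\rho_{<e}(i)=\rho(v(i))$ for all $i$. Assume that $S\subset P\times P$. The
boxes of $S$ outside $D(v)$ are those of $S_0$. The mirror of a box in
$P\times P$ is either the box itself or has both coordinates outside $P$. Hence
$\rho_{\leq e}=\eta_S$ on $P$. By Proposition \ref{sweep}, we conclude:
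\begin{itemize}
\item[($*$)] Conditions (T2) and (T3) hold for $e$ if and only if $S=S(L)$ for
some sweep $L$. In this case $L$ is unique, $|L|=|S|$, and choosing the subword
$L$ gives $D_{\leq e}=D(v_{\leq e})$.
\end{itemize}

We now compare the condition $S\subset P\times P$ with (T4). For $e=\ov m$,
$m^\pm$, and $m$, the two are equivalent, because $\rho_{<e}(i)=\rho(v(i))$.
For $e=r'$, all earlier letters exceed $r$. So $P=\{r,\ldots,n\}$, and the two
are again equivalent. For $e=r''$, they are equivalent provided that
\begin{equation}
\label{coset}
wv^{-1}\in\langle s_a\ :\ a\geq r\rangle.
\end{equation}
Indeed, (\ref{coset}) gives $P=\{i: w(i)\leq-r\}$, and every box of $D(w)$ has
$w(j)<w(i)$.

Given a selection with Hecke product $w$, place each symbol $e$ in the boxes
recorded by its sweep. By (\ref{grow}), these boxes lie in $D(w)$, condition
(T1) holds, and $D_{<e}=D(v_{<e})$ for all $e$. Moreover (\ref{coset}) holds
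for $e=r''$, since all the remaining letters are at least $r$. Therefore the
filling is a $w$-tableau.

Conversely, given a $w$-tableau, we construct the selection one symbol at a
time using ($*$), keeping the equality $D_{<e}=D(v_{<e})$. We only have to
verify (\ref{coset}) on reaching $e=r''$. Since $D(v)\subset D(w)$, we can
write $w=s_{a_1}\cdots s_{a_l}v$ with $l=\ell(w)-\ell(v)$. By (T1), each cell
of $D(w)\ssm D(v)$ has an entry, which is at least $r''$. By (T4), the cell
thus contains a box $(i,j)$ with $w(j)<w(i)\leq-r$. Applied to $c(w,s_{a_1})$,
this shows that $a_1\geq r$. The stated property of the remaining cells
persists when $w$ is replaced by $s_{a_1}w$. Hence all the $a_f$ are at least
$r$, which proves (\ref{coset}).

At the end of the construction, (T1) shows that the Hecke product has diagram
$D(w)$, so it equals $w$. The two constructions are inverse to each other by
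the uniqueness in ($*$).
\end{proof}

\begin{remark}
The entries smaller than $e$ determine $P$, and at most one box of each cell
lies in $P\times P$. So nothing is lost by merging the two boxes of each cell.
In this way $T$ becomes a filling of $\ell(w)$ cells with nonempty sets. When
$w$ is skew, the proofs of \cite[Thms.\ 1, 3, 5]{T3} match the tableaux defined
there with the same selections, and hence with ours, preserving the weights.
\end{remark}

\begin{example}
Let $w=\ov1\,\ov2$ in type C. This element is not skew. Indeed, in any element
with left factor $w$, the value $\ov1$ precedes $\ov2$ in one line notation,
whereas the negative values of a Grassmannian element increase. One
$w$-tableau is
\[
\begin{array}{r|ccc}
 & j=-1 & j=1 & j=2\\ \hline
i=-2 & \{\ov1\} & \{1\} & \{1^+\}\\
i=-1 & & \{2^-\} & \emptyset\\
i=1 & & & \{1',1''\}
\end{array}
\]
For the entry $e=1$ in the box $(-2,1)$, condition (T3) reads
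$\frac12\leq\frac12+1\leq\frac32$. The tableau corresponds to the word
$1\,0\,1\,0\,1\,1$ and contributes $\be^2x_1y_1z_1^3z_2$ to $\GG_w$.
\end{example}

\section{Factorial tableau formula}
\label{facsec}

The double primed entries can be traded for factorial weights. Put
$x\oplus y:=x+y+\be xy$ and $x\ominus y:=(x-y)/(1+\be y)$.

\begin{defn}
Let $e$ be an entry in the box $(i,j)$ of a $w$-tableau, and let
$a:=\lceil\,|\rho_{\leq e}(j)+\frac12|\,\rceil$. Its {\em weight} is
\[
x_r\oplus y_{a-r+1}\ \text{ if } e=r',\qquad
z_m\oplus y_a\ \text{ if } e=m,\qquad
z_m\ominus y_a\ \text{ if } e=\ov m.
\]
In types B and C, an entry $e=m^\pm$ has weight $z_m$. In type D, let $\nu$ be
the number of $g>0$ with $\rho_{\leq e}(g)<0$. Then $e=m^\pm$ has weight
$z_m\oplus y_1$ if $(-1)^{m+\nu}j>0$, and weight $z_m\ominus y_1$ otherwise.
Let $\wt(T)$ be the product of the weights of the entries.
\end{defn}

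\begin{thm}
\label{factorial}
Let $d\geq0$, with $d$ even in type D. For every $w\in W$, we have
\[
\GG_w(z_1,\ldots,z_d;X,Y)=\sum_T\be^{|T|-\ell(w)}\wt(T)
\]
summed over the set-valued $w$-tableaux $T$ with all entries less than
$\ov{d+1}$.
\end{thm}
\begin{proof}
We move $\bY$ to the right by a standard Yang--Baxter argument; compare
\cite{FK, KN}. We have $h_a(x)h_a(y)=h_a(x\oplus y)$ and, for $a\geq1$,
\[
h_a(y)h_{a+1}(x\oplus y)h_a(x)=h_{a+1}(x)h_a(x\oplus y)h_{a+1}(y).
\]
Descending induction on $r$ gives
$A'_r(y)A_r(t)=A_{r+1}(t)h_r(t\oplus y)A'_{r+1}(y)$. Let
$\bY^*:=A'_{n-1}(y_{n-2})\cdots A'_2(y_1)$. Applying the last identity for
$r=1,2,\ldots$, we obtain
\begin{align}
\label{yb1}
\bY A_1(t)&=h_{n-1}(t\oplus y_{n-1})\cdots h_1(t\oplus y_1)\,\bY^*,\\
\label{yb2}
\bY^*A'_1(t)&=h_1(t\ominus y_1)\cdots h_{n-1}(t\ominus y_{n-1})\,\bY.
\end{align}
Here (\ref{yb2}) follows from (\ref{yb1}) because $A'_1(t)$ is the inverse of
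$A_1(0\ominus t)$.

In types B and C, the element $\bY^*$ commutes with $h_0(t)$. So moving $\bY$
past $K(z_m)$ replaces $z_m$ by $z_m\oplus y_a$ at the letter $a$ of
$A_1(z_m)$, and by $z_m\ominus y_a$ at the letter $a$ of $A'_1(z_m)$.

In type D, let $\theta$ be the automorphism which interchanges the letters $1$
and $\Box$. It fixes $\bY^*$, and
$K(t)=A_1(t)\,\theta(A'_1(t))=\theta(A_1(t))\,A'_1(t)$. By (\ref{yb1}),
(\ref{yb2}), and their images under $\theta$, the element $\bY$ emerges from
$K(z_d)$ as $\theta(\bY)$, then from $K(z_{d-1})$ as $\bY$, and so on. The
letters $a\geq2$ are modified as before. For even $m$, the letter $1$ receives
$z_m\oplus y_1$ and the letter $\Box$ receives $z_m\ominus y_1$. For odd $m$,
these two are exchanged.

In all types, $\bY$ arrives unchanged in front of $\bX$. Iterating (\ref{yb1})
shows that $\bY\bX$ is obtained from $\bX$ by replacing $x_r$ with
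$x_r\oplus y_{a-r+1}$ at the letter $a$ of $A_r(x_r)$.

Now apply (\ref{expand}) and the bijection in the proof of Theorem \ref{main}.
By Proposition \ref{sweep}, an entry $e$ in the box $(i,j)$ is recorded at
level $\rho_{\leq e}(j)$. For $e=r'$, $m$, or $\ov m$, it therefore comes from
the letter $a$ in the definition of its weight. An entry $e=m^\pm$ in type D
comes from the letter $1$ if $v_{\leq e}(j)=1$, and from $\Box$ if
$v_{\leq e}(j)=-1$. As $v_{\leq e}$ has an even number of sign changes, we have
$v_{\leq e}(j)=(-1)^\nu\sgn(j)$. This gives the stated weights.
\end{proof}

\section{Intrinsic formula for double Grothendieck polynomials}
\label{intsec}

Fix $k\geq0$. We say that $w\in W_\infty$ is {\em increasing up to $k$} if it
has no descent less than $k$, where $\Box$ counts as less than $k$ exactly when
$k\geq2$. The {\em last descent} of $w$ is its largest positive descent, or $0$
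if there is none. An element $v$ is {\em $k$-Grassmannian} if it is increasing
up to $k$ and its last descent is at most $k$. In this case we write
$\Theta_v:=\GG_v(Z;X)$. By (\ref{absorb}), $\Theta_v$ involves only $Z$ and
$x_1,\ldots,x_k$. These series are computed by the tableau formulas of
\cite{T3} or of Theorem \ref{main}, and in types B and C also by the Pfaffian
formulas of \cite{HIMN}.

\subsection{Transition graphs}

For $r\geq1$, let $t_{0r}:=(-r,r)$, and let $t_{jr}:=(j,r)(-j,-r)$ for
$j\neq0,\pm r$. The {\em $r$-list} in type C is the sequence
\[
\ldots,-2,-1,0,1,\ldots,r-1\qquad\text{with $-r$ omitted.}
\]
In type D we omit $0$ as well. In type B we take the type C list and place a
second $0$ before all its terms. An {\em $r$-chain} from $v$ to $u$ is a finite
subsequence $j_1,\ldots,j_l$ of the $r$-list such that
$u=vt_{j_1r}\cdots t_{j_lr}$ and each successive reflection raises the length
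by exactly one. The two zeros in type B are regarded as different terms.

Suppose that $w$ has last descent $r\geq1$. Let $g>r$ be maximal with
$w(g)<w(r)$, and set $w^\flat:=wt_{rg}$. Then
$\ell(w^\flat)=\ell(w)-1$. A double version of the next identity is due to
Marberg \cite{Ma}. We derive the form we need by his method.

\begin{prop}
\label{transition}
With this notation, we have
\[
\GG_{w^\flat}(Z;X)+\be\,\GG_w(Z;X)
=(1+\be x_r)\sum\be^{\ell(u)-\ell(w^\flat)}\GG_u(Z;X),
\]
summed over all $r$-chains from $w^\flat$, including the empty one, where $u$
is the end of the chain.
\end{prop}
\begin{proof}
Let $G$ be the simply connected group of the given type and of large rank $n$.
Its simple roots are $\ep_{a+1}-\ep_a$, together with $\ep_1$, $2\ep_1$, or
$\ep_1+\ep_2$, and we denote its fundamental weights by $\omega_a$. Let
$\cO^u\in K(G/B)$ be the Schubert class of $u$, of codimension $\ell(u)$. Let
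$L(\la)$ be the line bundle classes, normalized so that
$\cO^{s_a}=1-L(-\omega_a)$. For a positive root $\gamma$, let
$B_\gamma\cO^u:=\cO^{us_\gamma}$ if $\ell(us_\gamma)=\ell(u)+1$, and
$B_\gamma\cO^u:=0$ otherwise. Put $B_{-\gamma}:=-B_\gamma$. We use two known
results.
\begin{enumerate}
\item[(i)] At $\be=-1$, the coefficient of $\GG_{u''}(Z;X)$ in the expansion of
$\GG_u(Z;X)\GG_{u'}(Z;X)$ equals that of $\cO^{u''}$ in $\cO^u\cO^{u'}$, for
all large $n$ \cite[Thm.\ 1 and Sec.\ 6]{KN}.
\item[(ii)] Let $\xi$ lie in the fundamental alcove of the hyperplanes
$\langle\,\cdot\,,\gamma^\vee\rangle\in\Z$. Suppose that a generic path from
$\xi$ to $\xi-\la$ crosses these hyperplanes successively in the directions of
the roots $-\gamma_1,\ldots,-\gamma_l$. Then multiplication by $L(\la)$ is the
operator $(1+B_{\gamma_l})\cdots(1+B_{\gamma_1})$ \cite[Thm.\ 6.1]{LP}.
\end{enumerate}

Take $\la=\ep_r$ and $0<\xi_1<\cdots<\xi_n<\frac12$, and use the straight path.
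Only the $r$-th coordinate varies. It meets a hyperplane at the successive
values
\[
\xi_{r-1},\ldots,\xi_1,\quad 0,\quad -\xi_1,\ldots,-\xi_n,\quad -\tfrac12,\quad
\xi_n-1,\ldots,\xi_{r+1}-1,
\]
where $-\xi_r$ is omitted, $0$ is omitted in type D, and $-\frac12$ occurs only
in type B. So the $\gamma_i$ begin with the positive roots of the $t_{jr}$, for
the terms $j\geq-n$ of the $r$-list in reverse order. They end with the
negative roots $\ep_r-\ep_n,\ldots,\ep_r-\ep_{r+1}$. Let $R$ be the operator
which applies the factors $1-B_\gamma$ for the first group of roots, in the
order of the $r$-list. Since $B_\gamma^2=0$, we get
\[
L(\ep_r)\,R\,\cO^{w^\flat}
=(1-B_{\ep_{r+1}-\ep_r})\cdots(1-B_{\ep_n-\ep_r})\,\cO^{w^\flat}.
\]
The values of $w^\flat$ to the right of position $r$ increase, and the first
one exceeding $w^\flat(r)$ is in position $g$. So among the $t_{rj}$ with
$j>r$, only $t_{rg}$ raises the length of $w^\flat$ by one. No $t_{rj}$ with
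$r<j<g$ raises the length of $w$. The right hand side is therefore
$\cO^{w^\flat}-\cO^w$. Moreover, $R\,\cO^{w^\flat}$ is the signed sum of the
$\cO^u$ over the $r$-chains. This is the desired identity in $K(G/B)$, with
$\be=-1$ and with $L(\ep_r)$ in place of $1+\be x_r$.

To transfer it, let $\zeta:=\prod_m(1+\be z_m)$. By (\ref{expand}), we have
\[
1+\be\,\GG_{s_a}(Z;X)=\zeta^{c}\prod_{1\leq i\leq a}(1+\be x_i).
\]
Here the product is empty for $a=\Box$, and $c=2$ except that $c=1$ for $a=0$
in type B and for $a\in\{\Box,1\}$ in type D. With the same $c$, we have
$-\omega_a=-\frac c2(\ep_1+\cdots+\ep_n)+\sum_{1\leq i\leq a}\ep_i$. Hence
$1+\be x_r$ is the same Laurent monomial in the $1+\be\,\GG_{s_a}(Z;X)$ as
$L(\ep_r)$ is in the $1-\cO^{s_a}$. After clearing denominators, (i) shows that
the identity holds for the power series at $\be=-1$. It is homogeneous when
$\be$ has degree $-1$, so it holds in general.
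\end{proof}

\begin{defn}
The {\em $k$-transition graph} has the elements of $W_\infty$ as vertices. If
$w$ has last descent $r>k$, there is one edge $w\to u$ for each nonempty
$r$-chain from $w^\flat$ to $u$. If $w$ has last descent at most $k$, no edge
leaves $w$. For $k$-Grassmannian $v$, let $e^w_v$ be the number of directed
paths from $w$ to $v$.
\end{defn}

The finiteness argument below follows \cite{Bi, Ma}.

\begin{prop}
\label{finite}
Only finitely many paths start at any given $w$. If $w$ is increasing up to
$k$, then so is every vertex on these paths.
\end{prop}
\begin{proof}
Suppose that $\ell(ut)=\ell(u)+1$ for a reflection $t$, and that $a$ is a
descent of $ut$ but not of $u$. The lifting property
\cite[Prop.\ 2.2.7]{BB} gives $u\leq uts_a$, and comparing lengths gives
$t=s_a$. Thus a step $t_{jr}$ in an $r$-chain can only create the descent
$r-1$, or the descent $\Box$ if $r\leq2$. When $r>k$, neither is less than $k$.
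The element $w^\flat$ agrees with $w$ in the first $k$ positions and has no
descent beyond $r$. This proves the second claim, and shows that the last
descent never increases along an edge.

Let $w\in W_n$ have last descent $r>k$, so that $w^\flat\in W_n$ and
$w^\flat(r)<w(r)$. Every step of an $r$-chain lowers the value in position $r$.
Consider the first step $u\mapsto ut_{jr}$ with $j<-n$, if there is one; here
$u\in W_n$. We cannot have $j<-n-1$. Otherwise a reduced word for $ut_{jr}$
would contain both $n$ and $n+1$, and deleting one letter could not give $u$.
So $j=-n-1$, and the value in position $r$ becomes $-n-1$. Any later step would
stay in $W_{n+1}$ and lower this value, which is impossible. The chain thus
ends at an element with last descent less than $r$.

It follows that finitely many edges leave each vertex. Furthermore, while the
last descent along a path equals $r$, the vertices stay in $W_n$ and their
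value at $r$ strictly decreases. So every path is finite, and K\"onig's lemma
completes the proof.
\end{proof}

\subsection{Splitting formulas}

Let $0=a_0\leq a_1<\cdots<a_p<n$. For $1\leq i\leq p$, put
\[
X_i:=(x_{a_{i-1}+1},\ldots,x_{a_i})\quad\text{and}\quad
\bA_i:=\prod_{x\in X_i}A_{a_{i-1}+1}(x),
\]
with the factors in increasing order of the index of $x$.

\begin{prop}
\label{tails}
We have $\bA_1\cdots\bA_p=A_1(x_1)A_2(x_2)\cdots A_{a_p}(x_{a_p})\,\tau$, where
$\tau$ is a product of factors $h_a(t)$ with $1\leq a<a_p$ and
$a\notin\{a_1,\ldots,a_p\}$.
\end{prop}
\begin{proof}
For $x_j\in X_i$, write $A_{a_{i-1}+1}(x_j)=A_j(x_j)\tau_j$. The letters of
$\tau_j$ lie strictly between $a_{i-1}$ and $j$. Hence $\tau_j$ commutes with
$A_{j'}(x_{j'})$ for every $j'>j$, and we may take
$\tau=\tau_1\cdots\tau_{a_p}$.
\end{proof}

The $K$-theoretic {\em mixed Stanley function} of $w$ is
\[
J_w:=\langle K(Z)A_1(x_1)\cdots A_1(x_k),w\rangle.
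\]
The case $k=0$ of the next result is due to Marberg \cite{Ma}, and the case
$\be=0$ to Tamvakis \cite{T1}.

\begin{thm}
\label{mixed}
If $w$ is increasing up to $k$, then
\[
J_w=\sum_v e^w_v\,\be^{\ell(v)-\ell(w)}\,\Theta_v,
\]
where the sum is finite and runs over the $k$-Grassmannian elements $v$.
\end{thm}
\begin{proof}
By Proposition \ref{tails} with $p=1$ and $a_1=k$, and by (\ref{absorb}), the
series $J_w$ is obtained from $\GG_w(Z;X)$ by setting $x_j=0$ for all $j>k$. If
$w$ is $k$-Grassmannian, this gives $J_w=\Theta_w$. Otherwise its last descent
$r$ exceeds $k$. Make the same substitution in Proposition \ref{transition},
cancel the term of the empty chain, and divide by $\be$. The result is
\[
J_w=\sum_{w\to u}\be^{\ell(u)-\ell(w)}J_u,
\]
since each $u$ is again increasing up to $k$. Iterate, using Proposition
\ref{finite}.
\end{proof}

We need one result from type A. For $u\in S_n$, let
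$G_u(X):=\langle A_1(x_1)A_1(x_2)\cdots,u\rangle$. Let $G_\la$ be this series
for a Grassmannian permutation of shape $\la$; it is the generating function
for Buch's set-valued tableaux \cite{B}. An {\em increasing tableau} $V$ is a
filling of a Young diagram $\la(V)$ with positive integers which increase
strictly along rows and columns. Let $|V|$ be its number of boxes. Let $\om(V)$
be the Hecke product of its entries, reading each column from bottom to top and
the columns from left to right. Then \cite[Thm.\ 1]{BKSTY} states that
\begin{equation}
\label{bksty}
G_u=\sum_{V\,:\,\om(V)=u^{-1}}\be^{|V|-\ell(u)}G_{\la(V)}.
\end{equation}

Take a second sequence $0=b_1<\cdots<b_q<n$, and put
$Y_j:=(y_{b_{j-1}+1},\ldots,y_{b_j})$ for $j\geq2$. The normalization $b_1=0$
is that of \cite{T1}. We say that the two sequences are {\em compatible} with
$w$ if $w$ is increasing up to $a_1$, each positive descent of $w$ is some
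$a_i$, and each positive descent of $w^{-1}$ is some $b_j$. Every $w$ has
compatible sequences.

\begin{thm}
\label{intrinsic}
Let $w\in W$, choose sequences compatible with $w$, and put $k:=a_1$. In each
of the types B, C, and D, we have
\[
\GG_w(Z;X,Y)=\sum e^u_v\,\be^{f}\,\Theta_v(Z;X_1)
\prod_{i=2}^pG_{\la(V_i)}(X_i)\prod_{j=2}^qG_{\la(U_j)}(Y_j),
\]
where $f:=\ell(v)+\sum_i|V_i|+\sum_j|U_j|-\ell(w)$. The sum is finite. It runs
over the $k$-Grassmannian $v\in W_\infty$, the $u\in W$, the increasing
tableaux $V_i$ with entries greater than $a_{i-1}$, and the increasing tableaux
$U_j$ with entries greater than $b_{j-1}$, such that
\[
w=\om(U_q)\circ\cdots\circ\om(U_2)\circ u\circ
\om(V_2)^{-1}\circ\cdots\circ\om(V_p)^{-1}.
\]
\end{thm}
\begin{proof}
By Proposition \ref{tails}, both $\bX$ and $\bA_1\cdots\bA_p$ are obtained from
$A_1(x_1)\cdots A_{a_p}(x_{a_p})$ by multiplying on the right by factors whose
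letters are not descents of $w$. By (\ref{absorb}), we may replace $\bX$ with
$\bA_1\cdots\bA_p$ in the definition of $\GG_w$. Applying the anti-involution
$\pi_u\mapsto\pi_{u^{-1}}$, we may likewise replace $\bY$ with
$\bA'_q\cdots\bA'_2$. Here $\bA'_j$ is the product of the
$A'_{b_{j-1}+1}(y)$ for $y\in Y_j$, in decreasing order of the index.

The coefficient $\langle\bA_i,u_i\rangle$ equals $G_{u_i}(X_i)$ if $u_i$ is a
product of letters greater than $a_{i-1}$, and vanishes otherwise. Similarly,
$\langle\bA'_j,u'_j\rangle$ equals $G_{(u'_j)^{-1}}(Y_j)$ if $u'_j$ is a
product of letters greater than $b_{j-1}$, and vanishes otherwise. Also
$\langle K(Z)\bA_1,u\rangle=J_u$. Therefore
\[
\GG_w=\sum\be^{\ell(u)+\sum\ell(u_i)+\sum\ell(u'_j)-\ell(w)}\,J_u
\prod_{i=2}^pG_{u_i}(X_i)\prod_{j=2}^qG_{(u'_j)^{-1}}(Y_j),
\]
summed over the factorizations
$w=u'_q\circ\cdots\circ u'_2\circ u\circ u_2\circ\cdots\circ u_p$ with these
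restrictions on the letters.

Every letter less than $k$ commutes with all the letters of $u_2,\ldots,u_p$.
So a descent of $u$ which is less than $k$ would also be a descent of $w$.
Hence $u$ is increasing up to $k$. Now expand $J_u$ by Theorem \ref{mixed} and
the other factors by (\ref{bksty}). There are finitely many terms, because the
entries of the tableaux are less than $n$.
\end{proof}

\begin{remark}
Let $W_P$ be generated by the $s_a$ such that $a$ is less than $k$, or is
positive and different from all the $a_i$. In the Weyl group action of
\cite{KN}, the series $\GG_v$ is fixed by $s_a$ whenever $a$ is not a descent of
$v$ \cite[Cor.\ 1]{KN}. So $\Theta_v$ is $W_P$-invariant, and the same is clear
for the other factors in Theorem \ref{intrinsic}. Each factor is also symmetric
in every block $Y_j$. Thus the formula computes the equivariant Schubert
classes of $G/P$ in terms of classes defined on $G/P$. Every parabolic subgroup
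arises in this way, up to the diagram automorphism in type D.
\end{remark}

We finish with the Pieri rule. In type C, the special Schubert classes of the
symplectic Grassmannian $\mathrm{IG}(n-k,2n)$ are indexed by the elements
\[
\sigma_p:=\begin{cases}
s_{k-p+1}\cdots s_k & \text{if } 1\leq p\leq k,\\
s_{p-k-1}\cdots s_1s_0s_1\cdots s_k & \text{if } p>k.
\end{cases}
\]

\begin{cor}
\label{pieri}
In type C, let $u\in W_m$ be $k$-Grassmannian, where $m>k$, and put
$w:=u\,s_{m+1}\cdots s_{m+p}$. Then
\[
\Theta_u\,\Theta_{\sigma_p}=\sum_v e^w_v\,\be^{\ell(v)-\ell(u)-p}\,\Theta_v.
\]
\end{cor}
\begin{proof}
Let $\sigma:=s_{m+1}\cdots s_{m+p}$. The letters of $u$ and $\sigma$ are
distinct and commute, so (\ref{expand}) gives $J_w=J_uJ_\sigma$. The element
$w$ is increasing up to $k$. By Theorem \ref{mixed}, it is enough to prove that
$J_\sigma=J_{\sigma_p}$.

Each of $\sigma$ and $\sigma_p$ has a unique reduced word. The words with that
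Hecke product are therefore obtained by repeating its letters in place. Number
the letters of each reduced word from the right. In a subword contributing to
$J_\sigma$ or $J_{\sigma_p}$, each factor then supplies an interval of these
numbers.

In both reduced words the first $\min(p,k+1)$ letters decrease. So each of the
$k$ factors $A_1(x_i)$ supplies at most one letter, which is among the first
$k$. A factor $K(z_j)$ can supply any nonempty interval in exactly three ways:
the smallest letter is taken from its left half, its right half, or both, and
the positions of the other letters are forced. Hence the two sums
(\ref{expand}) agree term by term.
\end{proof}

\begin{example}
In type C with $k=1$, the edges which can be reached from $2143$ are
\[
2143\to312,\quad 2143\to231,\quad 2143\to321,\quad
231\to2\ov1,\quad 321\to3\ov12.
\]
Corollary \ref{pieri} gives
$\Theta_{s_1}^2=\Theta_{312}+\Theta_{2\ov1}+\be\,\Theta_{3\ov12}$. Theorem
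\ref{intrinsic}, with $(a_1,a_2)=(1,2)$ and $Y=0$, gives
\[
\GG_{321}(Z;X)=\Theta_{3\ov12}+x_2\,\Theta_{312}+\be x_2\,\Theta_{3\ov12}.
\]
\end{example}

\end{document}
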